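\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of Shen's parametric exclusion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 11D07, 90C10, 90C31}

\begin{document}

\begin{abstract}
The parametric Frobenius problem asks how the Frobenius number of $P_1(t),\ldots,P_n(t)$ depends on $t$ when the $P_i$ are polynomials. Shen showed that the dependence is eventually quasi-polynomial. This came from a general theorem on parametric exclusion, in which lattice points of one parametric polytope are discarded if they have at least $m$ preimages in another. We give a short, self-contained proof of the full theorem, covering both the number of remaining points and the $\ell^{\text{th}}$ largest value of an objective function on them. After passing to base $t$ digits, we obtain a linear recurrence from Dickson's lemma and read both conclusions from its solution. The proof uses no quantifier elimination, no Ehrhart theory, and no earlier result on parametric integer programs.
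\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Parametric Frobenius Problem}

Fix positive integers $a_1,\ldots,a_n$, where $n\ge2$, and let $\gamma$ be their greatest common divisor. For $k\in\Z$, let $\rho(k)$ count the ways to write $k=\sum b_ia_i$ with nonnegative integers $b_i$. When $\gamma=1$, the last $k$ with $\rho(k)=0$ is the \textit{Frobenius number}. The following standard estimate allows a more general definition.

\begin{proposition}\label{bound}
Let $m\ge 1$. If $\gamma\mid k$ and $k\ge ma_1(a_2+\cdots+a_n)$, then $\rho(k)\ge m$.
\end{proposition}

\begin{proof}
Write $k=\sum b_ia_i$ with $b_i\in\Z$. By adjusting $b_1$, we can arrange that $0\le b_i<a_1$ for $i\ge2$. The bound on $k$ then forces $b_1\ge(m-1)a_2$, so $(b_1-ja_2,\,b_2+ja_1,\,b_3,\ldots,b_n)$ is a nonnegative representation for each $j=0,\ldots,m-1$.
\end{proof}

\begin{definition}
Consider the set $\{k\in\gamma\Z\mid\rho(k)<m\}$. Its $\ell^{\text{th}}$ largest element is denoted by $F_{m,\ell}(a_1,\ldots,a_n)$, and the number of its positive elements by $G_m(a_1,\ldots,a_n)$.
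\end{definition}

\begin{definition}
A function of an integer $t$ is \textit{eventually quasi-polynomial} (EQP) if, for some $d\ge1$, it agrees with a polynomial on the sufficiently large members of each residue class modulo $d$. The constant $-\infty$ counts as a polynomial.
\end{definition}

Roune and Woods \cite{RW} conjectured that the Frobenius number is EQP when its arguments are polynomials in $t$, and they settled the cases of linear arguments and of $n\le3$. Shen \cite{Shen} proved the conjecture in the following stronger form.

\begin{theorem}[Shen]\label{frob}
Let $n\ge2$ and $m,\ell\ge1$, and let $P_1,\ldots,P_n$ be integer-valued polynomials with positive leading coefficients. Then $F_{m,\ell}(P_1(t),\ldots,P_n(t))$ and $G_m(P_1(t),\ldots,P_n(t))$ are EQP.
\end{theorem}

\subsection{Parametric Integer Linear Programming}

By a \textit{family} we mean a sequence $X$ of finite sets $X(t)\subseteq\N^n$ indexed by the positive integers. Its \textit{size function} is $g(t)=\#X(t)$. Given $\mathbf c\in\Z[u]^n$, its \textit{optimum value function} $f_\ell(t)$ is the $\ell^{\text{th}}$ largest value, counted with multiplicity, of $\mathbf c(t)\cdot\mathbf x$ on $X(t)$. If $\#X(t)<\ell$, we put $f_\ell(t)=-\infty$.

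Suppose that $X(t)$ is the set of lattice points in a polytope whose defining inequalities have coefficients that are integer polynomials in $t$. Then $g$ is EQP by a theorem of Chen, Li, and Sam \cite{CLS}, and each $f_\ell$ is EQP by a theorem of Shen \cite{ShenILP}. The main theorem of \cite{Shen} permits a projection to be excluded from such a set.

\begin{theorem}[Main Theorem; Shen]\label{main}
Let $m,n_1,n_2$ be positive integers. Let $A_1,A_2$ be matrices and $\mathbf b_1,\mathbf b_2$ vectors over $\Z[u]$ such that
\begin{align*}
R_1(t)&=\{\mathbf w\in\R^{n_2+n_1}\mid \mathbf w\ge\mathbf0,\ A_1(t)\mathbf w=\mathbf b_1(t)\},\\
R_2(t)&=\{\mathbf x\in\R^{n_2}\mid \mathbf x\ge\mathbf0,\ A_2(t)\mathbf x\le\mathbf b_2(t)\}
\end{align*}
are bounded for every $t$. Write $L_i(t)$ for the set of lattice points of $R_i(t)$, and put
\[
L_3(t)=\bigl\{\mathbf x\in L_2(t)\bigm| \#\{\mathbf x'\in\Z^{n_1}\mid(\mathbf x,\mathbf x')\in L_1(t)\}<m\bigr\}.
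\]
Then, for every $\mathbf c\in\Z[u]^{n_2}$, the size function and all optimum value functions of $L_3$ are EQP.
\end{theorem}

The earlier proofs first find a description of the remaining points that involves no projection. Shen builds one from a tree of lattice boxes and then applies \cite{CLS} and \cite{ShenILP}. Bogart, Goodrick, and Woods \cite{BGW} prove a more general theorem, allowing arbitrary quantifiers. Specialized to Theorem \ref{main}, their argument passes to base $t$, eliminates quantifiers in Presburger arithmetic, removes the resulting congruences with Hermite normal forms, and ends with the same two citations. Mansutti and Starchak \cite{MS} have since given a full quantifier elimination procedure for that setting. After passing to base $t$, one could instead quote the results of Woods on ordinary Presburger sets \cite{WoodsU,WoodsP}, but these also rest on quantifier elimination and on generating functions of polyhedra.

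The point of this paper is that no such description is needed. A cancellation argument applied directly to the projected sets gives a linear recurrence, and this one recurrence controls both the size and all optimum values.

The ingredients have the following sources. The base $t$ method is due to Chen, Li, and Sam \cite{CLS}; Shen applied it to exclusion, and we handle carries as in Step 3 of \cite{BGW}. The rationality proved in Section \ref{sec-proj} is known, for instance from \cite{WoodsP}. Our proof of it follows Nathanson and Ruzsa \cite{NR} in using Dickson's lemma in place of commutative algebra, and the sets $\Delta(\mathbf v)$ in that proof are the squarefree divisor complexes of \cite{CM,BH}. The idea of extracting both sizes and optima from a generating function comes from Woods \cite[Section 1.3 and Theorem 3.3]{WoodsU}. We assume no result from any of these papers.

Section \ref{sec-ex} illustrates the method. The proof of Theorem \ref{main} occupies Sections \ref{sec-base}--\ref{sec-opt}, and Theorem \ref{frob} is proved in Section \ref{sec-frob}.

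\subsection{Notation and Terminology}

We write $\N=\{0,1,\ldots\}$ and $[t]=\{0,\ldots,t-1\}$. The notation $t\gg0$ means that $t$ is large enough. Inequalities between vectors hold in each coordinate, and $\mathbf z^{\mathbf y}=z_1^{y_1}\cdots z_n^{y_n}$.

A \textit{parametric inequality} is an inequality $\mathbf a(t)\cdot\mathbf x\le b(t)$ in integer unknowns $\mathbf x$, with $\mathbf a$ and $b$ over $\Z[u]$. It is \textit{affine} if $\mathbf a$ is constant and $\deg b\le1$, so that it is an ordinary linear inequality in $(t,\mathbf x)$. A \textit{condition} is a finite combination of parametric inequalities by $\wedge$ and $\vee$. Since the unknowns are integers, conditions can express both $=$ and $\ne$.

We use the usual solution of a linear recurrence. Let $K$ be a field of characteristic zero. If a sequence in $K$ satisfies, for $s\gg0$, the recurrence with characteristic polynomial $\prod_i(T-\theta_i)$, where $\theta_i\in K\setminus\{0\}$, then for $s\gg0$ it equals $\sum_i Q_i(s)\theta_i^s$ for some $Q_i\in K[u]$. This follows from partial fractions, as in \cite[Theorem 4.1.1]{Stanley}.

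\section{An Example of the Method}\label{sec-ex}

We compute the Frobenius number of $t$ and $t+1$ for $t\ge2$. Only integers below $t^2$ matter, and we write them as $y_0+y_1t$ with $y_0,y_1\in[t]$. Since $b_1t+b_2(t+1)=b_2+(b_1+b_2)t$, such an integer has no representation exactly when $y_1<y_0$. Let $\Phi_t$ be the sum of $z_0^{y_0}z_1^{y_1}$ over these digit pairs. Then
\[
\sum_t\Phi_t\,q^t=\frac{q^2z_0}{(1-q)(1-qz_0)(1-qz_0z_1)}.
\]
Setting $z_0=z_1=1$ shows that there are $\binom t2$ such pairs. Partial fractions in $q$ give
\[
(1-z_0)(1-z_1)(1-z_0z_1)\,\Phi_t=z_0(1-z_1)-z_0^t(1-z_0z_1)+(z_0z_1)^t(1-z_0).
\]
Give $z_0$ weight $1$ and $z_1$ weight $t$. The heaviest monomial on the right has weight $t^2+t+1$, and the heaviest monomial in the multiplier of $\Phi_t$ has weight $2t+2$. The Frobenius number is the difference, $t^2-t-1$.

The general proof has the same three steps: pass to digits, find a denominator, and compare leading terms.

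\section{Base $t$ Representations}\label{sec-base}

We first restate the problem in a form that treats the two sets alike and does not mention $m$.

\begin{definition}
A family $X$ is \textit{existential with $r$ digits} if there are an integer $k\ge0$ and a condition $\mathbb P$ such that, for all $t$,
\[
X(t)=\{\mathbf x\in[t^r]^n\mid \mathbb P(t,\mathbf x,\mathbf x')\text{ holds for some }\mathbf x'\in[t^r]^k\}.
\]
It is \textit{basic} if we can take $r=1$ and $\mathbb P$ to be a conjunction of affine inequalities.
\end{definition}

\begin{theorem}\label{diff}
Let $X$ and $Y$ be existential families in $\N^n$ with $r$ digits. For every $\mathbf c\in\Z[u]^n$, the size function and all optimum value functions of $X\setminus Y$ are EQP.
\end{theorem}

\begin{proposition}\label{reduce}
Theorem \ref{main} follows from Theorem \ref{diff}.
\end{proposition}

\begin{proof}
Each $R_i(t)$ is bounded, so it is the convex hull of its vertices. By Cramer's rule, a coordinate of a vertex is $Q(t)$ divided by a nonzero integer, where $Q$ belongs to a finite set of polynomials that does not depend on $t$. Hence there is an $r$ such that, for $t\gg0$, all coordinates of points of $L_1(t)$ and $L_2(t)$ lie in $[t^r]$.

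For these $t$ we have $L_3(t)=X(t)\setminus Y(t)$, where $X$ and $Y$ are the following existential families with $r$ digits. The family $X$ is given by $A_2(t)\mathbf x\le\mathbf b_2(t)$. The family $Y$ is given by the existence of $\mathbf x'_1,\ldots,\mathbf x'_m\in[t^r]^{n_1}$ with
\[
\bigwedge_{i}\bigl(A_1(t)(\mathbf x,\mathbf x'_i)=\mathbf b_1(t)\bigr)\ \wedge\ \bigwedge_{i<j}\bigl(\mathbf x'_i\ne\mathbf x'_j\bigr).\qedhere
\]
\end{proof}

Let $\varphi_t:[t]^{rn}\to[t^r]^n$ be the bijection $\mathbf y\mapsto\mathbf x$ given by $x_i=\sum_{j=0}^{r-1}y_{ij}t^j$.

\begin{proposition}\label{digits}
If $X$ is existential with $r$ digits, then the family $\varphi_t^{-1}(X(t))$ is a finite union of basic families.
\end{proposition}

\begin{proof}
Expand both $\mathbf x$ and $\mathbf x'$ in base $t$. Each inequality of $\mathbb P$ takes the form
\begin{equation}\label{ineq}
\lambda_0+\lambda_1t+\cdots+\lambda_et^e\ge0,
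\end{equation}
where the $\lambda_j$ are affine functions of the digits with constant integer coefficients. We show by induction on $e$ that, for digits in $[t]$, this is equivalent to a condition made of affine inequalities. There is nothing to prove if $e=0$.

Let $e\ge1$. There is an integer $M$, independent of $t$, with $|\lambda_0|\le Mt$. Thus the carry $\kappa=\lfloor\lambda_0/t\rfloor$ lies between $-M$ and $M$. Dividing \eqref{ineq} by $t$ and rounding down shows that it is equivalent to
\[
\bigvee_{\kappa=-M}^{M}\Bigl(\kappa t\le\lambda_0\le\kappa t+t-1\ \ \wedge\ \ (\kappa+\lambda_1)+\lambda_2t+\cdots+\lambda_et^{e-1}\ge0\Bigr).
\]
For each fixed $\kappa$, the bounds on $\lambda_0$ are affine and the induction hypothesis applies to the last inequality.

Consequently $\mathbb P$ is equivalent to a finite disjunction of conjunctions of affine inequalities in the digits. An existential quantifier distributes over a disjunction, which gives the required union.
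\end{proof}

\section{Excluding Projections}\label{sec-proj}

To a family $X$ we attach the power series $H_X=\sum_{t\ge1}\sum_{\mathbf y\in X(t)}q^t\mathbf z^{\mathbf y}$. We call $X$ \textit{rational} if there are integers $d_1,\ldots,d_p\ge1$ and vectors $\mathbf a_1,\ldots,\mathbf a_p\in\N^n$ such that
\begin{equation}\label{rat}
H_X\cdot\prod_{i=1}^p\bigl(1-q^{d_i}\mathbf z^{\mathbf a_i}\bigr)
\end{equation}
is a polynomial.

\begin{lemma}[Dickson]\label{dickson}
Every infinite sequence $\mathbf u_1,\mathbf u_2,\ldots$ in $\N^k$ has terms $\mathbf u_i\le\mathbf u_j$ with $i<j$. In particular, a subset of $\N^k$ has only finitely many minimal elements.
\end{lemma}

\begin{proof}
An infinite sequence in $\N$ has an infinite nondecreasing subsequence. Apply this to each coordinate in turn.
\end{proof}

\begin{proposition}\label{basic}
Every basic family $X$ is rational.
\end{proposition}

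\begin{proof}
Put $\mathbf w=(t,\mathbf y,\mathbf y')$, where $\mathbf y'$ consists of the quantified variables. Collect the affine inequalities defining $X$, together with the bounds $t\ge1$ and $0\le y_j,y'_j\le t-1$, into one system $A\mathbf w\ge\mathbf b$ with constant integer entries. Let $W$ be its set of integer solutions, and let $C$ be the set of integer solutions of $A\mathbf h\ge\mathbf0$. Write $\pi(\mathbf w)=(t,\mathbf y)$. Then $S=\pi(W)$ is the set of exponents of $H_X$. Since $W+C\subseteq W$, we have
\begin{equation}\label{stable}
S+\pi(C)\subseteq S.
\end{equation}

The bounds included in the system force every coordinate of a vector in $C$ to lie between $0$ and its first coordinate. So a nonzero vector in $C$ has positive first coordinate. In particular $A$ is injective, since $A\mathbf h=\mathbf0$ puts both $\mathbf h$ and $-\mathbf h$ in $C$. By Lemma \ref{dickson}, the set $A(C\setminus\{\mathbf0\})$ has finitely many minimal elements $A\mathbf h_1,\ldots,A\mathbf h_p$. Every nonzero element of $C$ therefore lies in $\mathbf h_i+C$ for some $i$.

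Set $\boldsymbol\sigma_i=\pi(\mathbf h_i)=(d_i,\mathbf a_i)$ and $\boldsymbol\sigma_I=\sum_{i\in I}\boldsymbol\sigma_i$. With these choices, the coefficient of \eqref{rat} at an exponent $\mathbf v$ is
\[
\mu(\mathbf v)=\sum_{I\in\Delta(\mathbf v)}(-1)^{\#I},\qquad\text{where}\quad
\Delta(\mathbf v)=\{I\subseteq\{1,\ldots,p\}\mid\mathbf v-\boldsymbol\sigma_I\in S\}.
\]

Suppose that $\mu(\mathbf v)\ne0$ for infinitely many $\mathbf v$. All of them lie in $S$ by \eqref{stable}, and infinitely many of them have the same $\Delta(\mathbf v)$. Lift each of the latter to a point $\mathbf w\in W$ and apply Lemma \ref{dickson} to the vectors $A\mathbf w-\mathbf b$. We obtain two of them, $\mathbf v\ne\mathbf v'$, whose lifts satisfy $\mathbf w'-\mathbf w\in C\setminus\{\mathbf0\}$. Hence there is an $i$ with
\[
\mathbf v'-\boldsymbol\sigma_i\in\mathbf v+\pi(C).
\]

Let $I$ be a subset not containing $i$. If $I\in\Delta(\mathbf v')=\Delta(\mathbf v)$, then
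\[
\mathbf v'-\boldsymbol\sigma_i-\boldsymbol\sigma_I\in(\mathbf v-\boldsymbol\sigma_I)+\pi(C)\subseteq S,
\]
so $I\cup\{i\}\in\Delta(\mathbf v')$. Conversely, $I\cup\{i\}\in\Delta(\mathbf v')$ implies $I\in\Delta(\mathbf v')$ by \eqref{stable}. The terms of $\mu(\mathbf v')$ thus cancel in pairs, contradicting $\mu(\mathbf v')\ne0$.
\end{proof}

\begin{corollary}\label{boolean}
If $X=\bigcup_iX_i$ and $Y=\bigcup_jY_j$ are finite unions of basic families in $\N^n$, then $X\setminus Y$ is rational.
\end{corollary}

\begin{proof}
An intersection of basic families is basic: join their conditions, keeping their quantified variables separate. The indicator function of $X\setminus Y$ is
\[
\Bigl(1-\prod_i(1-1_{X_i})\Bigr)\prod_j(1-1_{Y_j}).
\]
On expanding, the constant term cancels and every other term is, up to sign, the indicator function of such an intersection. So $H_{X\setminus Y}$ is an integer combination of series of basic families. Multiply it by all the binomials that Proposition \ref{basic} provides for them.
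\end{proof}

\section{Extracting Sizes and Optimum Values}\label{sec-opt}

\begin{proposition}\label{extract}
Let $X$ be a rational family in $\N^n$. For every $\mathbf c\in\Z[u]^n$, the size function and all optimum value functions of $X$ are EQP.
\end{proposition}

\begin{proof}
Since $1-\xi$ divides $1-\xi^j$, we may assume that all the $d_i$ in \eqref{rat} equal one number $d$. Fix a residue $e$ modulo $d$, write $t=e+ds$, and put
\[
Z_s=X(e+ds),\qquad\Phi_s=\sum_{\mathbf y\in Z_s}\mathbf z^{\mathbf y}.
\]
For $s\gg0$ the coefficient of $q^t$ in \eqref{rat} vanishes. This says that $\Phi_s$ satisfies the recurrence with characteristic polynomial $\prod_i(T-\mathbf z^{\mathbf a_i})$. Setting $\mathbf z=(1,\ldots,1)$ gives a recurrence for $\#Z_s$ with characteristic polynomial $(T-1)^p$. So $\#Z_s$ is eventually a polynomial in $s$, and the size function is EQP.

Next solve the recurrence over the field $\Q(\mathbf z)$, clear denominators, and collect terms. This gives an identity
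\begin{equation}\label{closed}
D(\mathbf z)\,\Phi_s=\sum_{j\in J}Q_j(s)\,\mathbf z^{\boldsymbol\alpha_j+s\boldsymbol\beta_j}\qquad(s\gg0).
\end{equation}
Here $D$ is a fixed nonzero polynomial, $J$ is finite, the $Q_j\in\Q[u]$ are nonzero, and the pairs $(\boldsymbol\alpha_j,\boldsymbol\beta_j)\in\Z^n\times\Z^n$ are distinct.

For each $s$, order $\Z^n$ by the value of $\mathbf c(e+ds)\cdot\mathbf y$, breaking ties lexicographically. This total order is invariant under translation, so the largest exponent in a product is the sum of the largest exponents in the factors. Moreover, two vectors that are affine functions of $s$ compare in the same way for all $s\gg0$, because the comparison depends only on the signs of finitely many polynomials in $s$.

If $J$ is empty, then $Z_s$ is empty for $s\gg0$. Suppose that $J$ is not empty. For $s\gg0$, the terms on the right of \eqref{closed} have nonzero coefficients and distinct exponents, and the largest exponent belongs to a fixed index $j$. The largest exponent of $D$ is likewise eventually a fixed vector $\boldsymbol\delta$. Therefore, for $s\gg0$, the set $Z_s$ is nonempty and its largest element is
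\[
\mathbf y(s)=\boldsymbol\alpha_j-\boldsymbol\delta+s\boldsymbol\beta_j.
\]

Deleting this element from $Z_s$ subtracts $D(\mathbf z)\mathbf z^{\mathbf y(s)}$ from both sides of \eqref{closed}. After collecting terms, we have another identity of the form \eqref{closed}, so the argument can be repeated. After at most $\ell$ rounds we find that either $\#Z_s<\ell$ for all $s\gg0$, or the $\ell^{\text{th}}$ largest element of $Z_s$ is an affine function of $s$ for $s\gg0$. Accordingly, $f_\ell(e+ds)$ is eventually $-\infty$ or eventually a polynomial in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
The family $\varphi_t^{-1}(X(t))\setminus\varphi_t^{-1}(Y(t))$ is rational by Proposition \ref{digits} and Corollary \ref{boolean}. The map $\varphi_t$ sends it bijectively onto $X(t)\setminus Y(t)$, and the objective
\[
\mathbf c(t)\cdot\varphi_t(\mathbf y)=\sum_{i,j}c_i(t)\,t^j\,y_{ij}
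\]
is linear in $\mathbf y$ with integer polynomial coefficients. Now apply Proposition \ref{extract}.
\end{proof}

By Proposition \ref{reduce}, this proves Theorem \ref{main}.

\section{Proof of Theorem \ref{frob}}\label{sec-frob}

Theorem \ref{diff} allows a projection in $X$ as well as in $Y$. This lets us avoid a separate study of the greatest common divisor as a function of $t$.

\begin{proof}[Proof of Theorem \ref{frob}]
Take $t\gg0$, and let $\rho$ and $\gamma$ refer to the positive integers $P_1(t),\ldots,P_n(t)$. Put
\[
B=mP_1(t)\bigl(P_2(t)+\cdots+P_n(t)\bigr),\qquad N=\ell P_1(t),
\]
and choose $r$ so that $N+2B<t^r$ for $t\gg0$. Define
\begin{align*}
X(t)&=\{x\in\N\mid x\le N+B,\ \rho(x+B)\ge1\},\\
Y(t)&=\{x\in\N\mid x\le N+B,\ \rho(x-N)\ge m\}.
\end{align*}
The requirements on $\rho$ assert the existence of one coefficient vector, or of $m$ distinct ones, and all their entries are at most $N+2B$. The $P_i$ have rational coefficients, so after clearing denominators these requirements are expressed by conditions. Hence $X$ and $Y$ agree for $t\gg0$ with existential families with $r$ digits.

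Both $B$ and $N$ are multiples of $\gamma$. By Proposition \ref{bound}, the set $X(t)$ consists of all multiples of $\gamma$ from $0$ to $N+B$, and
\[
X(t)\setminus Y(t)=N+\{k\in\gamma\Z\mid k\ge-N,\ \rho(k)<m\}.
\]
The set in braces contains $-P_1(t),-2P_1(t),\ldots,-\ell P_1(t)$, so the restriction $k\ge-N$ does not affect its $\ell^{\text{th}}$ largest element. With $\mathbf c=(1)$ we get
\[
F_{m,\ell}(P_1(t),\ldots,P_n(t))=f_\ell(t)-\ell P_1(t),
\]
which is EQP by Theorem \ref{diff}. If we add the inequality $x\ge N+1$ to the definition of $X$, the size function of $X\setminus Y$ becomes $G_m(P_1(t),\ldots,P_n(t))$, so this is EQP as well.
\end{proof}

\section{Future directions}

The period $d$ in Section \ref{sec-opt} comes from the vectors $\mathbf h_i$ of Proposition \ref{basic}. Thus one period serves for the size function and for every $\ell$ and $\mathbf c$ in Theorem \ref{main}. Our use of Dickson's lemma gives no useful bound on this period, or on the value of $t$ at which quasi-polynomial behavior begins. Good bounds would be of interest already for the Frobenius number.

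The argument applies to differences of projections, but it does not allow a further projection after an exclusion. It therefore does not recover the whole theorem of \cite{BGW}. One may ask whether a similar cancellation can handle alternating quantifiers without eliminating them.

\end{document}
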